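\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\bP}{\mathbf\Pi}
\newcommand{\ax}{\lesssim_{\mathrm{ax}}}
\newcommand{\negl}{\mathrm{negl}}

\begin{document}
\begin{center}
{\large\bf A quasi-polynomial injection for Mason's inequality\\ on independent sets of matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
The independent set numbers of a matroid satisfy Mason's inequality $I_k^2\ge I_{k-1}I_{k+1}$. A well-known open problem asks for an efficient injection proving it, or for a combinatorial interpretation of the difference. The recent proofs of Dowling's polynomial conjecture give an injection that takes exponential time. In this paper we construct, for every matroid, an injection that can be computed and inverted in deterministic quasi-polynomial time from an independence oracle. The result is unconditional, and it extends to every constant below that of Mason's ultra log-concavity inequality. The main tool is a locally computable sum-of-squares proof of the Poincar\'e inequality for matroid bases.

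\section{Introduction}\label{intro}

Many long-standing inequalities for matroids have been proved in the last decade, by arguments that control the signature of a quadratic form. Such an argument shows that one set is smaller than another, but it does not provide a map between them. The purpose of this paper is to construct such a map for Mason's inequality.

We begin with some background. Let $M=(E,\I)$ be a matroid of rank $r_M$. Write $\I_k$ for the family of its independent sets of size $k$, and put $I_k=|\I_k|$. The following theorem was conjectured by Mason \cite{Mas} in 1972.

\begin{thm}[\cite{ALOV3,BH}]\label{mason}
For $1\le k<r_M$ we have $I_k^2\ge c\,I_{k-1}I_{k+1}$, where
\begin{equation}\label{c}
c=\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{|E|-k}\Bigr).
\end{equation}
\end{thm}

The weaker forms with constants $1$ and $1+1/k$ were proved earlier by Adiprasito, Huh and Katz \cite{AHK} and by Huh, Schr\"oter and Wang \cite{HSW}. For matchings of a graph, log-concavity has an efficient injective proof due to Krattenthaler \cite{Kra}. The corresponding question for matroids goes back to Pak \cite{Pak}; see also \cite[\S17.17]{CP}. Ikenmeyer and Pak \cite[\S9.1]{IP} call it a major challenge already for the forests of a graph.

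\begin{prob}\label{prob}
Find an efficient injection $\I_{k-1}\times\I_{k+1}\to\I_k\times\I_k$. In particular, does $I_k^2-I_{k-1}I_{k+1}$ count objects that can be recognized in polynomial time, that is, does it lie in $\#\mathsf P$?
\end{prob}

A natural approach uses the polynomials $f_k(M)=\sum_{A\in\I_k}\prod_{e\in A}x_e$. Dowling \cite{Dow} conjectured that $f_k^2(M)-f_{k-1}(M)f_{k+1}(M)$ has nonnegative coefficients. This was proved by Cao, Chen, Li and Wu \cite{CCLW} and by Ardila-Mantilla, Cristancho, Denham, Eur, Huh and Wang \cite{Ard}. One may therefore list all pairs with a given union and intersection, and match them in lexicographic order. This takes time $4^k|E|^{O(1)}$.

It is not possible simply to transfer one element from the larger set to the smaller. Join two vertices by an edge $e$ and by eleven paths of length three, and consider the partitions $(A,B)$ of the $34$ edges into two forests with $e\in A$. None of the eleven paths lies in $A$, and at most one lies in $B$. The numbers of these partitions with $|A|=16$ and with $|A|=17$ are therefore
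\[
3^{11}\tbinom{11}{4}+11\cdot3^{10}\tbinom{10}{5}=3762\cdot3^{10}
\quad\text{and}\quad
3^{11}\tbinom{11}{5}+11\cdot3^{10}\tbinom{10}{6}=3696\cdot3^{10}.
\]
Hence no injection has the form $(A,B)\mapsto(A+x,B-x)$. Another approach would be to number both sides by approximate counting. However, a deterministic algorithm with polynomially many independence queries cannot estimate the number of bases of an $n$-element matroid within a factor $2^{o(n/\log^2n)}$ \cite{ABF}.

Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a matroid with at most $n$ elements, given by an independence oracle, and let $1\le k<r_M$. Let $a\le n$ and $b<ca$ be positive integers, with $c$ as in \eqref{c}. Then there is an injection
\[
\I_{k-1}\times\I_{k+1}\times[b]\longrightarrow\I_k\times\I_k\times[a]
\]
that a deterministic algorithm evaluates in time $\exp((\log n)^{O(1)})$. Within the same time one can decide whether a given triple lies in the image and, if so, find its preimage.
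\end{thm}

Taking $(a,b)=(1,1)$ and $(a,b)=(k,k+1)$, and passing to the complement of the image, we obtain the following.

\begin{cor}
For every matroid, each of $I_k^2-I_{k-1}I_{k+1}$ and $kI_k^2-(k+1)I_{k-1}I_{k+1}$ counts a set of objects that can be recognized in deterministic quasi-polynomial time.
\end{cor}

This answers Problem \ref{prob} for all matroids with quasi-polynomial time in place of polynomial time. We do not prove membership in $\#\mathsf P$. We also do not treat the boundary case $b=ca$, and our injection need not preserve Dowling's monomials.

The proof builds on several known ideas. Lemma \ref{bochner} is an instance of the discrete Bochner method \cite{BCDP,CL,LL}. Our sums of local squares resemble those in Ozawa's criterion for property (T) \cite{Oza}. Lemma \ref{power} uses the derandomized square of Rozenman and Vadhan \cite{RV}; see \cite{PV} for the query setting. Lemma \ref{step} is inspired by self-reducibility \cite{JVV} and entropy coding \cite{Dud}, and Lemma \ref{route} follows paths as in the involution principle \cite{GM}.

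Section \ref{s2} collects the tools we need. Section \ref{s3} proves a local Poincar\'e inequality. In Section \ref{s4} we convert it into a flow from $\I_{k-1}\times\I_{k+1}$ to $\I_k\times\I_k$, and convert the flow into an injection.

\section{Preliminaries}\label{s2}

In this section we introduce local versions of positive semidefinite matrices and of flows, and prove two lemmas on matroids. Throughout, ground sets are subsets of $[n]$. Since $n$ is only an upper bound, we may assume it is large.

A quantity is \emph{qp} if it is at most $\exp((\log n)^{O(1)})$. A computation is \emph{efficient} if it is deterministic and takes qp time. Index sets are finite sets of efficiently recognizable strings, and they may be exponentially large. All functions are rational, efficiently computable and qp bounded. A matrix is \emph{local} if its entries are rational and qp bounded, and the nonzero entries of any given row or column can be listed efficiently. For a family of objects, one algorithm and one bound are understood to serve all members.

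For symmetric matrices we write $X\preceq Y$ if
\[
Y-X=Z\T CZ
\]
for a local matrix $Z$ and a local nonnegative diagonal matrix $C$. We call $(Z,C)$ a \emph{certificate}. \emph{The symbol $\preceq$ always has this meaning}, which is stronger than the usual one. The relation is preserved by sums of qp many terms, by block diagonal sums with any number of blocks, and by $X\mapsto W\T XW$ for local $W$. A local positive semidefinite matrix of qp size has a certificate, by Gaussian elimination with diagonal pivoting.

Scalars stand for multiples of the identity. We write $\|X\|\preceq r$ if $X\T X\preceq r^2$. Here $r$ is a positive rational such that $r$ and $1/r$ are qp.

\begin{lem}\label{norm}
The bounds $\|X\|\preceq r$ obey the triangle inequality, are submultiplicative, and are invariant under transposition. For symmetric $X$, the bound $\|X\|\preceq r$ is equivalent to $-r\preceq X\preceq r$. A local matrix whose absolute row and column sums are at most $r$ satisfies $\|X\|\preceq r$.
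\end{lem}

\begin{proof}
If $X=\sum X_i$ and the $t_i>0$ have sum $1$, then
\begin{equation}\label{cs}
\sum_i t_i^{-1}X_i\T X_i-X\T X=\sum_i t_i\,(X_i/t_i-X)\T(X_i/t_i-X)\succeq0 .
\end{equation}
This gives the triangle inequality. For products and transposes use
\begin{align*}
r^2s^2-(XY)\T XY&=Y\T(r^2-X\T X)Y+r^2(s^2-Y\T Y),\\
r^2(r^2-XX\T)&=(r^2-XX\T)^2+X(r^2-X\T X)X\T .
\end{align*}
For symmetric $X$ use $2r(r\pm X)=(r\pm X)^2+(r^2-X^2)$ and
\[
2r(r^2-X^2)=(r+X)(r-X)(r+X)+(r-X)(r+X)(r-X).
\]
For the last statement, each row $x$ gives a positive semidefinite form $r\sum_y|X_{xy}|g_y^2-(\sum_yX_{xy}g_y)^2$ in qp many variables, and we add these forms.
\end{proof}

A \emph{flow} is a local antisymmetric matrix $\Phi$. Its \emph{edges} are the pairs with $\Phi(x,y)\ne0$, and $\partial\Phi(x)=\sum_y\Phi(y,x)$ is the net inflow at $x$. For functions $g$ and $h$ we write $g\lesssim h$ if $g+\partial\Phi\le h$ pointwise for some flow $\Phi$. We write $g\sim h$ if equality can be achieved. For a local matrix $X$ the pointwise products satisfy $g\cdot Xh\sim h\cdot X\T g$, since each term $g(x)X_{xy}h(y)$ can be moved from $x$ to $y$.

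\begin{lem}\label{toflow}
Suppose $X\succeq0$. There is a qp number $D_0$, depending only on the certificate, with the following property. For every function $g$ there is a flow $\Phi$ with $\partial\Phi\le g\cdot Xg$, whose edges join points of the support of $g$, with at most $D_0$ edges at each point.
\end{lem}

\begin{proof}
Let $X=Z\T CZ$. For each row $i$ of $Z$ whose support meets that of $g$, let $x_i$ be the first common point. Send $C_iZ_{ix}g(x)(Zg)_i$ from $x_i$ to each $x$. The value of $g\cdot Xg-\partial\Phi$ at $x$ is then $\sum_{i:x_i=x}C_i(Zg)_i^2\ge0$.
\end{proof}

In particular, $\|X\|\preceq r$ implies $(Xg)^2\lesssim r^2g^2$. Since $2|t|\le s+t^2/s$ for $s>0$, it follows that
\begin{equation}\label{l1}
\|X\|\preceq r\ \text{ and }\ |g|\le\Lambda\quad\Longrightarrow\quad|Xg|\lesssim r\Lambda .
\end{equation}

The next lemma turns flows into injections.

\begin{lem}\label{route}
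Let $\Phi$ be a flow with $\deg v$ edges at the vertex $v$. Suppose that each $v$ carries efficiently listed sets $X_v$ of sources and $Y_v$ of sinks, with
\[
|Y_v|\ge\deg v+1+\max\{0,\,|X_v|+\partial\Phi(v)\}.
\]
Then there is an injection $\bigsqcup X_v\to\bigsqcup Y_v$ for which evaluation, recognition of the image and inversion are efficient.
\end{lem}

\begin{proof}
Orient each edge so that it carries a positive amount $t$. Place on it $\lfloor t\rfloor$ \emph{slots}, with \emph{levels} $1/t,2/t,\dots,\lfloor t\rfloor/t$. Give sources level $1$ and sinks level $-1$. The \emph{arrivals} at $v$ are its sources and the slots on its incoming edges. The \emph{departures} are its sinks and the slots on its outgoing edges. Sort both lists by increasing level, breaking ties lexicographically, and match the $j$th arrival with the $j$th departure.

Let $t_{\rm in}$ and $t_{\rm out}$ be the total amounts entering and leaving $v$. Choose a qp number $\Lambda\ge1$ bounding $t_{\rm out}$ at all vertices. If the $j$th arrival has level $\ell$, then $j\le\ell(|X_v|+t_{\rm in})$. The number of departures of level at most $\ell-1/\Lambda$ is at least
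\[
|Y_v|+(\ell-1/\Lambda)t_{\rm out}-\deg v\ \ge\ \ell(|X_v|+t_{\rm in}-t_{\rm out})+\ell\,t_{\rm out}\ \ge\ j .
\]
So every arrival is matched, and the level drops by at least $1/\Lambda$. Following the matchings from a source, we reach a sink within $\Lambda+1$ steps. Distinct sources give disjoint paths. Tracing backwards from a sink, we reach either its preimage or an unmatched departure within the same number of steps.
\end{proof}

We now turn to matroids. Let $V$ be the set of bases of a matroid. For $e,e'\in[n]$, let $\tau_{ee'}$ be the involution of $V$ that sends $B$ to $B\triangle\{e,e'\}$ if this set is a basis, and fixes $B$ otherwise. Given an integer $m$, let $\mathcal W$ be the list of all $n^{2m}$ products of $m$ such involutions.

\begin{lem}\label{shatter}
One can efficiently either conclude that $|V|\le n^{2m}$, or find a set $S$ of $m$ elements with the following property. For every $B\in V$ and $\theta\subseteq S$, some $w\in\mathcal W$ maps $B$ into
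\[
V_\theta=\{B'\in V:B'\cap S=\theta\}.
\]
\end{lem}

\begin{proof}
Take a basis $A$, and use the greedy algorithm to find a basis $A'$ maximizing $|A\setminus A'|$. If the maximum is less than $m$, then $|V|\le n^{2m}$. Otherwise choose $S\subseteq A\setminus A'$. This set contains no circuit and no cocircuit. Hence any element of $S$ can be inserted into or removed from a basis by an exchange with an element outside $S$.
\end{proof}

We identify $V_\theta$ with the set of bases of a minor that has $m$ fewer elements, and write $\one_\theta$ for its indicator function.

Suppose that the rank is $k+1$. For $I\in\I_k$, let $u(I)$ be the number of bases containing $I$, and let $\bar g(I)$ be the mean of a function $g$ over these bases. Put
\[
(Lg)(B)=\sum_{I\subset B,\ |I|=k}\bigl(g(B)-\bar g(I)\bigr),\qquad
\rho(B)=\sum_{I\subset B,\ |I|=k}\frac1{u(I)} .
\]
We write $\one_j$ for the indicator of $\I_j$, and extend functions by zero to $\I_{k-1}\cup\I_k\cup\I_{k+1}$. Clearly $\rho\sim\one_k$.

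\begin{lem}\label{bochner}
We have $0\preceq L\preceq n$ and $L\preceq L^2$. If $k\ge1$, then $c\,\one_{k-1}\lesssim(\rho+Lg)^2$ for every function $g$ on $V$.
\end{lem}

\begin{proof}
The first assertion follows from
\[
\langle g,Lg\rangle=\sum_{I\subset B}(g(B)-\bar g(I))^2=(k+1)\|g\|^2-\sum_Iu(I)\bar g(I)^2 .
\]
In rank at most one $L^2=L$, so assume $k\ge1$. Fix numbers $s$ and $\Omega$. Extend $g$ to $\I_k$ by $g(I)=\bar g(I)-s/u(I)$. Then
\[
\Gamma(B):=(s\rho+Lg)(B)=\sum_{e\in B}\bigl(g(B)-g(B-e)\bigr).
\]
For $N\in\I_{k-1}$, choose $g(N)$ so that the numbers $\omega_e=g(N+e)-g(N)$ have sum $\Omega$, where $e$ runs over the nonloops of $M/N$. For nonparallel $e,e'$ put
\[
\eta_{ee'}=g(N+e+e')-g(N+e)-g(N+e')+g(N).
\]
Then $\sum_{e'}(\omega_{e'}+\eta_{ee'})=s$ for each $e$.

Expand $\Gamma(B)^2$, and move the cross term indexed by $(e,e')$ from $B$ to $B-e-e'$. The total received at $N$ is
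\begin{equation}\label{boch}
\sum_{(e,e')}(\omega_e+\eta_{ee'})(\omega_{e'}+\eta_{ee'})
=\sum_{(e,e')}\eta_{ee'}^2+2s\Omega-\Omega^2+\sum_P\Bigl(\sum_{e\in P}\omega_e\Bigr)^2,
\end{equation}
where $P$ runs over the parallel classes of $M/N$.

For $s=\Omega=0$ the diagonal terms add up to $\langle g,Lg\rangle$. So \eqref{boch} is a certificate for $L\preceq L^2$.

Now take $s=1$ and $\Omega=1+1/(|E|-k)$. There are at most $|E|-k+1$ classes $P$, so \eqref{boch} is at least $\Omega$ by the Cauchy--Schwarz inequality. The diagonal terms at $B$ add up to at least $\Gamma(B)^2/(k+1)$. Hence $\Omega\,\one_{k-1}\lesssim\frac k{k+1}\Gamma^2$.
\end{proof}

\section{A local Poincar\'e inequality}\label{s3}

The inequality $L\preceq L^2$ gives a spectral gap, but by itself it does not compare the values of a function at two distant bases. The aim of this section is to find a certificate that does. On $V\times V$ let $\sigma$ exchange the two coordinates, and put
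\[
\mathsf A=\frac{1-\sigma}2,\qquad \mathcal L=\sum_\tau(1-\tau)^2,
\]
where $\tau$ runs over all $\tau_{ee'}\otimes1$ and $1\otimes\tau_{ee'}$. Here a permutation $w$ acts on functions by $(wg)(x)=g(w(x))$.

\begin{thm}\label{poincare}
There is $C=n^{O(1)}$ such that $\mathsf A\,(C\mathcal L-1)\,\mathsf A\succeq0$ for every matroid on a subset of $[n]$.
\end{thm}

Evaluated at the function $g(A)-g(B)$, this form bounds the variance of $g$ by its energy on the basis exchange graph. That bound is due to Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV2}. What is new is the certificate.

We first fix some language, which will be used again in Section \ref{s4} with a different value of $m$. Let $m=(\log n)^{O(1)}$ be a positive integer, and let $\delta=n^{-\beta m}$, where $\beta$ is a large integer constant. A quantity is \emph{moderate} if it is at most $n^{O(m)}$. It is \emph{negligible}, written $\negl$, if it is at most $n^{O(m)}\delta^{\Omega(1)}$. The implied constants do not depend on $\beta$. Choosing $\beta$ last, we can thus make each negligible quantity smaller than the reciprocal of any given moderate one.

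We write $X\approx Y$ if $\|X-Y\|\preceq\negl$. By Lemma \ref{norm}, this relation is preserved by transposition, by averages, by block diagonal sums, and by multiplication by matrices with moderate norm bounds. It is also preserved by adding or stacking moderately many matrices.

A \emph{move} is an efficiently computable involution $t$ of $V$ such that, for some fixed $e$ and $e'$, we have $t(B)\in\{B,\tau_{ee'}(B)\}$ for all $B$. A \emph{word} is a product of at most $n^5$ moves. A word of $V_\theta$ extends by the identity to a word of $V$.

\begin{lem}\label{power}
There is a symmetric local matrix $\Pi\succeq0$ that is the average of a list of $D$ words, where $D$ is qp and depends only on $n$ and $\delta$, such that:
\begin{enumerate}
\item[(1)] $w\Pi\approx\Pi$ for every word $w$;
\item[(2)] $1-\Pi\approx LG$ for a local matrix $G$ with moderate absolute row sums.
\end{enumerate}
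\end{lem}

\begin{proof}
Put $\gamma=n^{-3}$ and $L'=\gamma L$. The matrix $1-L'$ describes the following step from $B$. Choose $(e,e')\in[n]^2$ uniformly, and if $B'=\tau_{ee'}(B)$ differs from $B$, pass to $B'$ with probability $1/(2n\,u(B\cap B'))$. Round these probabilities down to multiples of $\delta$. This gives an average $P_0$ of $n^2/\delta$ moves with $\|P_0-(1-L')\|\preceq2\delta$.

Suppose that $P_j$ is symmetric and is the average of $w_1,\dots,w_d$. Let $\mathbf J$ denote the averaging matrix on $[d]$. For every $d$ one can construct in time $d^{O(1)}$ a regular multigraph on $[d]$, of fixed constant degree, whose transition matrix is within $1/2$ of $\mathbf J$ in operator norm \cite[Chapter 21]{AB}. A power of it has degree $\delta^{-O(1)}$ and transition matrix $H$ with $\|H-\mathbf J\|\le\delta$. Let $P_{j+1}$ be the average of $w_{i'}\T w_i$ over the directed edges $(i,i')$ of this power. With $v_x=((w_ig)(x))_{i\in[d]}$ we have
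\[
\bigl\langle g,\bigl(\delta\pm(P_{j+1}-P_j^2)\bigr)g\bigr\rangle=\frac1d\sum_x\bigl\langle v_x,(\delta\pm(H-\mathbf J))v_x\bigr\rangle .
\]
Each summand is a positive semidefinite form in at most $d$ values of $g$. Hence $\|P_{j+1}-P_j^2\|\preceq\delta$.

By Lemma \ref{bochner},
\[
(1-\gamma)L'-(1-L')L'(1-L')=(L'^2-\gamma L')+L'(1-L')L'\succeq0 .
\]
This gives the case $j=0$ of
\[
P_jL'P_j\preceq(1-\gamma)^{2^j}L'+(6\cdot2^j-2)\delta .
\]
The case $j+1$ follows by applying the case $j$ twice, and then replacing $P_j^2$ by $P_{j+1}$ at a cost of $2\delta$.

Stop at an index $\ell$ with $n^4\le2^\ell<2n^4$, and put $\Pi=P_\ell^2$. Then $D=\delta^{-O(\log n)}$. Each of the $O(\log n)$ rounds multiplies the cost of the certificate by a qp factor, so the final cost is qp. Since $(1-\gamma)^{2^\ell}\le e^{-n}\le\delta$, we get $\Pi L'\Pi\preceq\negl$. Every move satisfies $(1-t)^2\preceq2n^4L'$, by comparing edge weights. This proves (1) for moves, and telescoping proves it for words.

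For (2), take $G=\gamma(1+P_0)(1+P_1)\cdots(1+P_\ell)$ and use $(1-P_j)(1+P_j)=1-P_j^2$ repeatedly. The accumulated error is $O(2^\ell\delta)$.
\end{proof}

The number $D$ is not moderate, so we will only average over these words and never sum over them.

The next lemma applies to $(V,\Pi)$. It applies equally to $V\times V$ with $\bP=\Pi\otimes\Pi$, where the words are the permutations $w\otimes w'$. We consider functions of moderate size, and write $[g]$ for the diagonal matrix of $g$. Call $g$ \emph{null} if $[g]\Pi\approx0$, and write $g\equiv h$ if $g-h$ is null. Call $g$ \emph{steady} if $wg\equiv g$ for every word $w$. A null or steady function on $V$ remains so when regarded as a function of one coordinate of $V\times V$.

\begin{lem}\label{steady}
The following statements hold.
\begin{enumerate}
\item[(1)] If $g_1,\dots,g_s$ are null and $|h|\le\Lambda\sum|g_i|$, with $s$ and $\Lambda$ moderate, then $h$ is null. Consequently the product of two steady functions is steady, and so is a function of a steady function with moderate Lipschitz constant.
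\item[(2)] We have $[\Pi g]\Pi\approx\Pi[g]\Pi$. The function $\Pi g$ is steady, and $\Pi wg\equiv\Pi g$ for every word $w$.
\item[(3)] If $g$ is steady, then $w[g]\Pi\approx[g]\Pi$ and $\Pi(gh)\equiv g\cdot\Pi h$.
\item[(4)] If $g$ is null, then $|g|\lesssim\negl$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $h=\sum h_ig_i$ with $|h_i|\le\Lambda$. Next, Lemma \ref{power} gives
\begin{equation}\label{comm}
[wg]\Pi\approx[wg]w\Pi=w[g]\Pi .
\end{equation}
Thus $g$ is steady exactly when $w[g]\Pi\approx[g]\Pi$ for all $w$. Averaging \eqref{comm} gives $[\Pi g]\Pi\approx\Pi[g]\Pi$, and this shows that $\Pi g$ is steady. By transposition $\Pi w\approx\Pi$, so $[\Pi wg]\Pi\approx\Pi w[g]\Pi\approx[\Pi g]\Pi$.

If $g$ is steady, then $\Pi[g]\Pi\approx[g]\Pi$, and therefore
\[
[\Pi(gh)]\Pi\approx\Pi[h][g]\Pi\approx\Pi[h]\Pi[g]\Pi\approx[\Pi h]\Pi[g]\Pi\approx[\Pi h][g]\Pi .
\]
Finally, (4) is \eqref{l1} for the matrix $[g]\Pi$ and the constant function $1$.
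\end{proof}

For the rest of this section put $\varepsilon=1/(50n^2)$ and $m=2\lceil\log_2(1/\varepsilon)\rceil$. With each matroid we associate
\[
\widehat V=V\times V\times[D]^2,\qquad Q=(\mathsf A\bP)\otimes\mathbf J,\qquad\Delta=(1-Q)^2,
\]
where $\mathbf J$ averages over $[D]^2$. Note that $0\preceq Q\preceq1$. The form $\Delta$ measures how far a function is from being both antisymmetric and nearly invariant.

The key step transports functions to smaller matroids with almost no increase of this error. Each new value depends on only one old value, so the step can be iterated $n$ times without losing locality.

\begin{lem}\label{step}
For every matroid one can efficiently list minors $M_\alpha$, each with $m$ fewer elements, and construct a local matrix $K$ from functions on $\widehat V$ to functions on $\bigsqcup_\alpha\widehat V_\alpha$, with the following properties. The entries of $K$ lie in $[0,1]$, each row and column has at most one nonzero entry, and
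\begin{equation}\label{steps}
1-K\T K\preceq4\Delta+10\varepsilon,\qquad
K\T\Bigl(\bigoplus_\alpha\Delta_\alpha\Bigr)K\preceq\Bigl(1+\frac1n\Bigr)\Delta+\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{shatter}, and suppose first that $|V|\le n^{2m}$. Any two bases are related by a word. By Lemma \ref{power}(1), $\Pi$ is therefore within negligible operator norm of the averaging matrix on $V$. Hence the operator norm of $Q$ is at most $1/2$. So $4\Delta-1$ is positive semidefinite, and it has qp size. We may thus take the list of minors to be empty.

Otherwise we have a set $S$. For $\theta\subseteq S$ define
\begin{equation}\label{p}
p_\theta=\Pi\Bigl(n^{-2m}\sum_{w\in\mathcal W}w\one_\theta\Bigr).
\end{equation}
These functions are steady, and they satisfy
\[
p_\theta\equiv\Pi\one_\theta,\qquad p_\theta\ge n^{-2m},\qquad\sum_\theta p_\theta=1.
\]
Put $q_\theta=p_\theta\otimes p_\theta$ and $\one_{\theta\theta}=\one_\theta\otimes\one_\theta$. Then $q_\theta\equiv\bP\one_{\theta\theta}$, and $\sum_\theta\sqrt{q_\theta}\le1$ by the Cauchy--Schwarz inequality.

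Our indices are the pairs $\alpha=(\theta,j)$ with $1\le j\le n^{4m}$, and $V_\alpha=V_\theta$. Let $\varphi(t)$ be $1$ for $t\le1-3\varepsilon$, be $0$ for $t\ge1-2\varepsilon$, and be linear in between. Define the steady, $\sigma$-invariant functions
\[
\phi_\alpha=\varphi(2^mjq_\theta),\qquad\tilde\phi_\alpha=\varphi(2^mjq_\theta-\varepsilon).
\]
Note that $\tilde\phi_\alpha=1$ wherever $\phi_\alpha>0$. Counting the relevant values of $j$, and using $\min\{q_\theta,2^{-m}\}\le\varepsilon\sqrt{q_\theta}$, we find
\begin{equation}\label{load}
\sum_\alpha\tilde\phi_\alpha q_\theta\le1-\varepsilon,\qquad
\sum_\alpha\phi_\alpha^2q_\theta\ge1-3\varepsilon-\sum_\theta\min\{q_\theta,2^{-m}\}\ge1-4\varepsilon .
\end{equation}

Write $\bP$ as the average of words $w_z$ with $z\in[D]^2$. A \emph{request} is a triple $(\alpha,y,z)$ with $y\in V_\theta\times V_\theta$ and $\phi_\alpha(y)>0$. It is addressed to the point $x=w_z(y)$. Call $x$ \emph{overloaded} if it receives more than $D^2$ requests, and let $o$ be the indicator of the overloaded points.

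Since $\bP$ is symmetric, the number of requests at $x$ is at most $D^2(\bP h)(x)$, where $h=\sum_\alpha\tilde\phi_\alpha\one_{\theta\theta}$. By \eqref{load},
\[
o\le\varepsilon^{-1}\Bigl|\bP h-\sum_\alpha\tilde\phi_\alpha q_\theta\Bigr| .
\]
Hence $o$ is null, by Lemma \ref{steady}(1) and (3).

At each $x$ that is not overloaded, assign distinct labels $z'\in[D]^2$ to the requests in lexicographic order. For such a request put
\[
(KF)(\alpha,y,z)=\phi_\alpha(y)F(x,z'),
\]
and let all other rows of $K$ be zero. The requests at $x$ can be listed efficiently, so $K$ is local and has the required shape.

We compare $K$ with the matrix given by $(K_0F)(\alpha,y,z)=\phi_\alpha(y)F(y,z)$. The function $QF$ does not depend on its last argument. So the $(\alpha,z)$ component of $(K-K_0)QF$ is obtained by applying
\[
[\phi_\alpha]\bigl(w_z[1-o]-1\bigr)\bP\approx0
\]
to the $z$ component of $(\mathsf A\otimes\mathbf J)F$, and restricting to $V_\theta\times V_\theta$. These operators form a block diagonal matrix in $z$, and there are moderately many $\alpha$. Thus $KQ\approx K_0Q$.

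Let $Q'=\bigoplus Q_\alpha$. Every function $K_0QF$ is antisymmetric and independent of $z$. Words of $V_\theta$ extend to words of $V$, and $\phi_\alpha$ is steady, so Lemma \ref{steady}(3) gives $Q'K_0Q\approx K_0Q$. Therefore the last term of
\[
(1-Q')K=(1-Q')K(1-Q)+(1-Q')KQ
\]
is $\approx0$. We also have $\|(1-Q')K\|\preceq1$. Now \eqref{cs}, with weights $n/(n+1)$ and $1/(n+1)$, gives the second inequality of \eqref{steps}.

For the first, put $h_1=\sum\phi_\alpha^2\one_{\theta\theta}$ and $h_2=\sum\phi_\alpha^2q_\theta$. By Lemma \ref{steady} we have $\bP h_1\equiv h_2$, and hence
\[
\bP[h_1]\bP\approx\bP^2[h_1]\bP\approx\bP[h_2]\bP .
\]
It follows that $QK\T KQ\approx QK_0\T K_0Q=Q[h_1]Q\approx Q[h_2]Q$. Put $\Theta=1-K\T K$. Then \eqref{load} gives $Q\Theta Q\preceq5\varepsilon$. Since $\Theta$ is diagonal with entries in $[0,1]$,
\[
\Theta\preceq2Q\Theta Q+2(1-Q)\Theta(1-Q)\preceq10\varepsilon+2\Delta .\qedhere
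\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{poincare}]
Apply Lemma \ref{step} to the matroid, then to all the resulting minors, and so on. Let $K_t$ be the direct sum of the matrices used in round $t$, and put $W_t=K_t\cdots K_1$, with $W_0=1$. A row or column of $W_t$ is computed by following a single path, so $W_t$ is local. Moreover $W_t\T W_t\preceq1$. No minors remain after $n$ rounds, so $W_n\T W_n=0$.

Let $\Delta_t$ be the direct sum of the matrices $\Delta$ after round $t$, and put $\mathcal E_t=W_t\T\Delta_tW_t$. By \eqref{steps} we have $\mathcal E_{t+1}\preceq(1+1/n)\mathcal E_t+\varepsilon$. Adding these inequalities with scalar weights gives $\mathcal E_t\preceq3(\Delta+n\varepsilon)$ for $t\le n$. Hence
\[
1=\sum_{t<n}W_t\T\bigl(1-K_{t+1}\T K_{t+1}\bigr)W_t\preceq\sum_{t<n}(4\mathcal E_t+10\varepsilon)\preceq12n\Delta+22n^2\varepsilon .
\]
Therefore $1\preceq24n\Delta$. Restricting to antisymmetric functions that do not depend on $z$, we obtain $\mathsf A\preceq24n\,\mathsf A(1-\bP)^2\mathsf A$.

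Finally, a move $t$ in either coordinate satisfies $(1-t)^2\preceq\mathcal L$. Telescoping along each word and using \eqref{cs}, we get $(1-\bP)^2\preceq4n^{10}\mathcal L$. This completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{s4}

In this section we prove Theorem \ref{main}. We will construct a flow on pairs of independent sets and then merge the pairs into large cells, so that the degree term in Lemma \ref{route} becomes small. Merging does not control the flow supplied by Theorem \ref{poincare}, so we first confine that flow to a sparse set.

After truncation we may assume that $M$ has rank $k+1$. Put $V=\I_{k+1}$ and $U=\I_{k-1}\cup\I_k\cup\I_{k+1}$. Let $D_0$ be the qp bound given by Lemma \ref{toflow} for the certificates of Theorem \ref{poincare}. It depends only on $n$. From now on let
\[
m=\lceil\log_2(32n^5D_0)\rceil,
\]
and let $\delta$, $\Pi$ and the terminology of Section \ref{s3} refer to this value of $m$.

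If Lemma \ref{shatter} gives $|V|\le n^{2m}$, then $U$ can be listed efficiently. In that case we match the two sides in lexicographic order, which is possible by Theorem \ref{mason}. So we assume that the lemma provides a set $S$, and we define $p_\theta$ by \eqref{p}.

A flow on $U\times U$ is \emph{axial} if each of its edges changes only one coordinate, along an edge of one fixed graph on $U$ of qp degree. We write $g\ax h$ if $g\lesssim h$ by an axial flow. If $g\lesssim h$ on $U$ and $h'\ge0$, then $g\otimes h'\ax h\otimes h'$, and the same holds with the factors reversed. Also $(w\otimes w')F\ax F$ for words $w,w'$ and functions $F$ on $V\times V$.

\begin{lem}\label{flow}
There are an efficiently recognizable set $R\subseteq V\times V$ and a flow $\Psi$ on $R$, with at most $D_0$ edges at each point, such that
\begin{align}
b\,\one_{k-1}\otimes\one_{k+1}+\partial\Psi&\ \ax\ \frac bc\,\one_k\otimes\one_k+n^{-5},\label{flow1}\\
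D_0\one_R&\ \ax\ n^{-5}.\label{flow2}
\end{align}
\end{lem}

\begin{proof}
Put $\lambda=\Pi\rho$. This function is steady, $0\le\lambda\le n$, and $\lambda\sim\rho\sim\one_k$. The function $\Gamma=\rho-LG\rho$ has moderate size, and $|\Gamma-\lambda|\lesssim\negl$ by Lemma \ref{power}(2) and \eqref{l1}. Lemma \ref{bochner} therefore gives
\[
c\,\one_{k-1}\lesssim\Gamma^2\lesssim\lambda^2+\negl .
\]
Let $H(A,B)=\lambda(A)-\lambda(B)$ on $V\times V$. Since $\lambda(A)^2\le\lambda(A)\lambda(B)+n|H(A,B)|$, we obtain
\begin{equation}\label{first}
c\,\one_{k-1}\otimes\one_{k+1}\ \ax\ \one_k\otimes\one_k+n|H|+\negl .
\end{equation}

It remains to bound $|H|$. Let $\chi(t)$ be $1$ for $t\le1$, be $0$ for $t\ge2$, and be linear in between. Put
\[
\chi_\theta=\chi(2^{m-2}p_\theta),\qquad F_\theta=(\chi_\theta\otimes\chi_\theta)H,\qquad
R=\bigcup_\theta\{(A,B)\in V_\theta\times V_\theta:\chi_\theta(A)>0\}.
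\]
The function $F_\theta$ is antisymmetric, and it is a difference of two tensor products of steady functions. For words $w,w'$, the function $|(w\otimes w')F_\theta-F_\theta|$ is thus bounded by a null function of $A$ plus a null function of $B$. By Lemma \ref{steady}(4),
\begin{equation}\label{inv}
|(w\otimes w')F_\theta-F_\theta|\ \ax\ \negl .
\end{equation}

Since $\sum p_\theta=1$, for each $A$ fewer than $2^{m-2}$ sets $\theta$ have $\chi_\theta(A)\ne1$. So for each pair $(A,B)$, some $\theta$ has $\chi_\theta(A)=\chi_\theta(B)=1$. By Lemma \ref{shatter} and \eqref{inv},
\begin{equation}\label{second}
H^2\le\sum_\theta\sum_{w,w'\in\mathcal W}F_\theta^2\cdot(w\otimes w')\one_{\theta\theta}\ \ax\ n^{4m}\sum_\theta F_\theta^2\,\one_{\theta\theta}+\negl .
\end{equation}

Apply Theorem \ref{poincare} and Lemma \ref{toflow} to the restriction of $F_\theta$ to $V_\theta\times V_\theta$. We get a flow $\Psi_\theta$ on $R\cap(V_\theta\times V_\theta)$, of degree at most $D_0$, such that
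\[
F_\theta^2+\partial\Psi_\theta\le C\,F_\theta\cdot\mathcal L_\theta F_\theta\qquad\text{on }V_\theta\times V_\theta .
\]
Here $\mathcal L_\theta=2\sum(1-\tau)$ is the matrix $\mathcal L$ of the minor, and each $\tau$ extends to a move of $V$ in one coordinate. So the right side is $\ax\negl$ by \eqref{inv}.

The sets $V_\theta\times V_\theta$ are disjoint, so $\Psi'=n^{4m}\sum\Psi_\theta$ also has degree at most $D_0$. By \eqref{second}, we have $H^2+\partial\Psi'\ax\eta^2$ for some negligible rational $\eta>0$. Hence $|H|+\partial\Psi'/(2\eta)\ax\eta$. Together with \eqref{first}, this proves \eqref{flow1} with $\Psi$ a multiple of $\Psi'$.

For \eqref{flow2}, put $\tilde\chi_\theta=\chi(2^{m-3}p_\theta)$. Then $\one_R\le\sum_\theta(\tilde\chi_\theta\one_\theta)\otimes\one_\theta$. By Lemma \ref{steady},
\[
\tilde\chi_\theta\one_\theta\sim\Pi(\tilde\chi_\theta\one_\theta)\equiv\tilde\chi_\theta\,p_\theta\le2^{4-m}.
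\]
Since $\sum_\theta\one_\theta\le1$, we conclude that $\one_R\ax2^{4-m}+\negl$. The choice of $m$ now gives \eqref{flow2}.
\end{proof}

The cells come from the following partition.

\begin{lem}\label{groups}
Let $T$ be a qp positive integer. Either $I_k<T$ and $\I_k$ can be listed efficiently, or $\I_k$ has a partition into groups of sizes between $T$ and $(n+2)T$ such that the group of a given set can be listed efficiently.
\end{lem}

\begin{proof}
Regard the members of $\I_k$ as binary strings, and form the tree of their prefixes. The greedy algorithm decides whether a string is such a prefix. Hence we can efficiently decide whether a node is \emph{heavy}, meaning that it has at least $T$ leaves below it. If the root is not heavy, we are in the first case.

Otherwise start at a leaf and climb to its first heavy ancestor. Then descend through heavy children, preferring the left one, until there is no heavy child. Group the leaves by the node reached. The group of a node contains all the leaves below it, of which there are between $T$ and $2T$. Its other members lie in at most $n$ subtrees that are not heavy and are attached to the path from that node to the root.
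\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Phi_1$ and $\Phi_2$ be axial flows realizing \eqref{flow1} and \eqref{flow2}. Let $D_1$ bound the degree of their underlying graphs on $U$. Apply Lemma \ref{groups} with $T=n^4D_1$. If $I_k<T$, we again list $U$ and use Theorem \ref{mason}.

Otherwise, attach each member of $\I_{k\pm1}$ to the first member of $\I_k$ that differs from it in one element. This extends the groups to a partition of $U$, and enlarges each group by a factor at most $n+1\le2n$. A \emph{cell} is a product $v=U_1\times U_2$ of two extended groups. Put
\[
s_v=|v\cap(\I_k\times\I_k)|,\qquad R_v=v\cap R .
\]
Then $s_v\ge T^2$ and $|v|\le4n^2s_v$.

Every flow on $U\times U$ induces a flow on the cells, by adding the amounts that pass between two cells. For $\Phi_1$ and $\Phi_2$, the induced degree at $v$ is at most
\[
D_1(|U_1|+|U_2|)\le4nD_1s_v/T=4n^{-3}s_v .
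\]
For $\Psi$ it is at most $D_0|R_v|$.

Let $X_v$ and $Y_v$ consist of the triples in $\I_{k-1}\times\I_{k+1}\times[b]$ and in $\I_k\times\I_k\times[a]$ whose first two entries form a point of $v$. Thus $|Y_v|=as_v$. Let $Y_v'$ be the first $\lceil s_v/(2n^2)\rceil$ members of $Y_v$, and introduce auxiliary sets $Z_v=R_v\times[D_0]$.

The positive rational number $a-b/c$ has denominator at most $(k+1)(|E|-k+1)\le n^2$. Summing \eqref{flow1} and \eqref{flow2} over $v$ therefore gives
\[
|X_v|+\partial(\Phi_1+\Psi)(v)\le(a-n^{-2}+4n^{-3})s_v,\qquad
|Z_v|+\partial\Phi_2(v)\le4n^{-3}s_v .
\]
For large $n$ we have $s_v/(2n^2)\ge8n^{-3}s_v+2$. So Lemma \ref{route} applies to $\Phi_1+\Psi$, with sources $X_v$ and sinks $(Y_v\setminus Y_v')\sqcup Z_v$. Here the auxiliary sinks pay for the edges of $\Psi$. The lemma also applies to $\Phi_2$, with sources $Z_v$ and sinks $Y_v'$. We obtain injections
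\[
\bigsqcup_vX_v\longrightarrow\bigsqcup_v(Y_v\setminus Y_v')\ \sqcup\ \bigsqcup_vZ_v,
\qquad\qquad
\bigsqcup_vZ_v\longrightarrow\bigsqcup_vY_v' .
\]
Apply the first, and follow it by the second whenever the value is auxiliary. The result is an injection from $\I_{k-1}\times\I_{k+1}\times[b]$ to $\I_k\times\I_k\times[a]$. Evaluation, recognition of the image and inversion are efficient for both maps, and hence for their combination.
\end{proof}

\end{document}
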